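\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Complete monotonicity and tree-width three]{Spanning trees, complete monotonicity,\\ and tree-width three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
Scott and Sokal asked for which graphs $G$ the power $T_G^{-\beta}$ of the spanning-tree polynomial is completely monotone. They gave the answer for $\beta\le 1$ and for half-integers. We answer their question for planar graphs and $1<\beta<19/18$: the condition is that $G$ has tree-width at most three. The same criterion holds for every $3$-connected graph, with the possible exception of the Wagner graph. The main step is to show that the inverse Laplace transform attached to the pentagonal prism is not a positive measure.
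\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The spanning-tree polynomial of a connected simple graph $G$ with edge set $E$ is
\[
 T_G(x)=\sum_{\text{spanning trees }S}\ \prod_{e\in S}x_e .
\]
A function on $(0,\infty)^E$ is \emph{completely monotone} if, for every $k\ge0$, each partial derivative of order $k$ becomes nonnegative after multiplication by $(-1)^k$. For $\beta>0$, let $\G_\beta$ be the class of connected graphs for which $T_G^{-\beta}$ has this property.

The study of these classes goes back to Szeg\H{o}~\cite{Sz}, whose solution of a positivity problem of Friedrichs and Lewy concerns the case of a cycle. Scott and Sokal~\cite{SS} introduced the graph-theoretic setting and posed the problem of determining $\G_\beta$. They showed that $\G_\beta$ is closed under taking connected minors, and that it contains all connected graphs when $2\beta$ is an integer. It consists of the trees for $0<\beta<1/2$, and of the series-parallel graphs for $1/2<\beta<1$.

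The first interval they left open is $1<\beta<3/2$. There the complete graph $K_5$ is excluded by a theorem of Gindikin~\cite{Gi}. In the other direction, Salazar~\cite{Sa} recently proved that graphs of tree-width at most $k$ lie in $\G_\beta$ for $\beta>(k-1)/2$. This covers the two test graphs singled out in~\cite{SS}, the wheel $W_4$ and $K_5-e$.

The goal of this paper is a converse for $k=3$. By~\cite{APC,ST}, a graph has tree-width at most three if and only if it has none of the following four minors:
\begin{itemize}
\item the complete graph $K_5$;
\item the octahedron $K_{2,2,2}$;
\item the pentagonal prism $C_5\times K_2$;
\item the Wagner graph $V_8$, which is an $8$-cycle with its four long diagonals.
\end{itemize}
We exclude the second and third of these from $\G_\beta$.

\begin{theorem}\label{thm.minors}
\begin{enumerate}
\item[(a)] The octahedron is not in $\G_\beta$ for $1<\beta<3/2$.
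\item[(b)] The pentagonal prism is not in $\G_\beta$ for $1<\beta<19/18$.
\end{enumerate}
\end{theorem}

This leads to the following classification.

\begin{theorem}\label{thm.main}
Let $1<\beta<19/18$, and let $G$ be a connected graph. Assume either that $G$ has no $V_8$ minor (for instance, that $G$ is planar), or that $G$ is $3$-connected and not isomorphic to $V_8$. Then $T_G^{-\beta}$ is completely monotone if and only if $G$ has tree-width at most three.
\end{theorem}

Theorem~\ref{thm.main} does not solve the problem on the whole interval $(1,3/2)$. We do not decide the graph $V_8$, nor the prism for $19/18\le\beta<3/2$.

The two parts of Theorem~\ref{thm.minors} are of different natures. When $d=2\beta$ is an integer, $T_G^{-\beta}$ is, up to a constant, the Laplace transform of the distribution of the squared edge lengths of $G$ placed in $\R^d$. Belk and Connelly~\cite{Be,BC} call $G$ \emph{$d$-realizable} if any edge lengths that occur in some Euclidean space also occur in $\R^d$. For $\beta\in(0,1)\setminus\{1/2\}$, the class $\G_\beta$ consists exactly of the connected $\lceil2\beta\rceil$-realizable graphs. The excluded minors for $3$-realizability are $K_5$ and $K_{2,2,2}$, and our proof of (a) adapts the idea from~\cite{BC} of making a triangle of the octahedron collinear.

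The prism, however, is $3$-realizable, so (b) shows that this correspondence breaks down above $\beta=1$. The obstruction we find lies in the interior of the set of possible edge lengths. At a degenerate critical point of the length map, the inverse Laplace transform has an unbounded singularity with a negative coefficient.

Section~\ref{sec.prelim} sets up the operations that preserve positivity. Section~\ref{sec.oct} treats the octahedron and the graphs of tree-width three. In Section~\ref{sec.reduction} we reduce the prism to an explicit function of four variables, which is analyzed in Section~\ref{sec.singularity}. The proofs are completed in Section~\ref{sec.conclusion}, and Section~\ref{sec.open} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Laplace transforms and quadratic forms}\label{sec.prelim}

This section collects the general tools. Throughout, $c$ denotes a positive constant whose value does not matter.

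\subsection{Exponential convexity}
A continuous function $f$ on an open convex set $D\subseteq\R^m$ is \emph{exponentially convex} if
\[
 \sum_{i,j}\gamma_i\gamma_j\,f\Bigl(\frac{x^{(i)}+x^{(j)}}2\Bigr)\ge0
\]
for all finite families $x^{(i)}\in D$ and $\gamma_i\in\R$. This property is preserved by affine substitutions and by multiplication with the exponential of an affine function. It is also preserved by positive mixtures and pointwise limits, as long as the result is continuous. In a limit the domains may vary, provided that they eventually contain each finite subset of the limiting domain.

We use two classical representation theorems; see~\cite{De,Wi} and~\cite[Section 2]{SS}. A function on a product of open intervals is exponentially convex if and only if it equals $\int e^{-x\cdot y}\,d\mu(y)$ for a positive measure $\mu$ on $\R^m$. A function on $(0,\infty)^m$ is completely monotone if and only if it has such a representation with $\mu$ supported on $[0,\infty)^m$.

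The next lemma allows us to condition on some of the variables.

\begin{lemma}\label{lem.cond}
Let $D\subseteq\R^m$ be open and convex, let $O\subseteq\R^n$ be open, and let $h$ be continuous on $D\times O$. Suppose that
\[
 f(x,\nu)=\int_O h(x,a)\,e^{-\nu\cdot a}\,da
\]
converges absolutely and is exponentially convex on an open convex set $\widetilde D\subseteq D\times\R^n$. Suppose also that for each finite $X\subset D$ there is an open box $N$ with $X\times N\subset\widetilde D$. Then $h(\,\cdot\,,a)$ is exponentially convex for every $a\in O$.
\end{lemma}

\begin{proof}
Fix $x^{(i)}$ and $\gamma_i$, and set $H(a)=\sum_{i,j}\gamma_i\gamma_j\,h\bigl((x^{(i)}+x^{(j)})/2,a\bigr)$. Apply the definition for $f$ to the points $(x^{(i)},\nu^{(k)})$ with coefficients $\gamma_i\gamma'_k$. This shows that the Laplace transform of $H$ is exponentially convex on a box. By uniqueness of Laplace transforms, $H(a)\,da$ is a positive measure. Since $H$ is continuous, $H\ge0$.
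\end{proof}

\subsection{Riesz distributions}\label{sec.riesz}
For $s>0$, there is a tempered distribution $\mathcal R_s$ on the space $\Sym_n$ of real symmetric matrices that is supported on the positive semidefinite cone and satisfies
\[
 \bigl\langle \mathcal R_s(W),e^{-\tr(ZW)}\bigr\rangle=(\det Z)^{-s}\qquad\text{for positive definite } Z .
\]
By Gindikin's theorem, $\mathcal R_s$ is a positive measure if and only if $2s$ is an integer or $s>(n-1)/2$. In the latter case it has density $c\,(\det W)^{s-(n+1)/2}$ on the positive definite cone. See~\cite{Gi} and~\cite[Chapter VII]{FK}. The formula for the Laplace transform shows that a substitution $W\mapsto XWX^{T}$ with $X\in GL_n(\R)$ multiplies $\mathcal R_s$ by a power of $|\det X|$.

\subsection{Admissible spaces}
Fix $\beta>0$.

\begin{definition}
A linear space $L$ of real quadratic forms is \emph{admissible} if it contains a positive definite form and $(\det Q)^{-\beta}$ is exponentially convex on the cone of positive definite $Q\in L$.
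\end{definition}

We will repeatedly use the following \emph{limit principle}. For $\tau>0$, let $Q_\tau$ be an affine map from $\R^m$ to a space obtained from an admissible space by an invertible change of variables. If $Q_\tau\to Q_0$ as $\tau\to0$, then $(\det Q_0(x))^{-\beta}$ is exponentially convex on the set where $Q_0(x)$ is positive definite. This is an instance of closure under pointwise limits.

For a connected graph $G$, consider the real functions $a$ on its vertices, modulo constants. Let $L_G$ be the span of the forms $(a_i-a_j)^2$, where $ij$ runs over the edges. By the matrix-tree theorem, the determinant of $\sum x_{ij}(a_i-a_j)^2$ is $T_G(x)$.

\begin{lemma}\label{lem.adm}
The following are equivalent:
\begin{enumerate}
\item $G\in\G_\beta$;
\item $L_G$ is admissible;
\item $T_G^{-\beta}$ is exponentially convex on $(0,\infty)^E$.
\end{enumerate}
If they hold, the representing measure is supported on those linear functionals on $L_G$ that are nonnegative on its positive semidefinite elements.
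\end{lemma}

\begin{proof}
Each of (1) and (2) implies (3). Assume (3), and let $\mu$ be the representing measure. Join a point of the orthant to any positive definite $Q\in L_G$ by a segment. The function $\det^{-\beta}$ is real analytic along this segment. By Landau's theorem~\cite[Chapter II, \S5]{Wi}, the Laplace transform of a positive measure on a line is singular at each finite endpoint of its interval of convergence. Hence the representation extends along the segment to $Q$, which gives (2).

If $P\in L_G$ is positive semidefinite, then $\det(Q+\tau P)^{-\beta}$ stays bounded as $\tau\to\infty$. So $\mu$ gives no mass to the functionals that are negative on $P$. Taking for $P$ the individual edges gives (1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The octahedron and graphs of tree-width three}\label{sec.oct}

We first show that the vertices of a cycle may be forced to lie on a line, in their cyclic order.

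\begin{lemma}\label{lem.straight}
Let $G\in\G_\beta$ contain a cycle with consecutive vertices $1,\ldots,m$, and let $c_1<\cdots<c_m$. Restrict $L_G$ to the subspace on which $a_1,\ldots,a_m$ depend affinely on $c_1,\ldots,c_m$. The resulting space of forms is admissible.
\end{lemma}

\begin{proof}
Modulo constants, we can write uniquely $a_i=c_ie+a'_i$ for $1\le i\le m$, with $a'_1=a'_m=0$. The subspace in question is given by $a'=0$. The form
\[
 P=\sum_{i=1}^{m-1}\frac{(a_{i+1}-a_i)^2}{c_{i+1}-c_i}-\frac{(a_m-a_1)^2}{c_m-c_1}
  =\sum_{i=1}^{m-1}\frac{(a'_{i+1}-a'_i)^2}{c_{i+1}-c_i}
\]
lies in $L_G$, depends only on $a'$, and is positive definite in $a'$. For $Q\in L_G$, substitute $\tau a'$ for $a'$ in $Q+\tau^{-2}P$. As $\tau\to0$, the result tends to the direct sum of $Q|_{a'=0}$ and $P$. The claim follows from the limit principle.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.minors}(a)}]
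Label the vertices $1,2,3,1',2',3'$, so that the non-edges are the pairs $ii'$. Suppose that the octahedron is in $\G_\beta$. By Lemma~\ref{lem.straight}, we may impose $a_2=(a_1+a_3)/2$. For $v\in\{1',3'\}$ we then have
\[
 4(a_v-a_2)^2=2(a_v-a_1)^2+2(a_v-a_3)^2-(a_1-a_3)^2 .
\]
So the restricted space contains $(a_{1'}-a_1)^2$ and $(a_{3'}-a_3)^2$, and hence the forms of all ten pairs among $1,3,1',2',3'$. It is therefore the space of all quadratic forms in four variables. By Gindikin's theorem, this space is not admissible for $1<\beta<3/2$.
\end{proof}

The last step also shows that $K_5\notin\G_\beta$ in this range. The next result is due to Salazar~\cite{Sa}. We include a short proof for completeness.

\begin{proposition}\label{prop.tw}
If $\beta>1$, then every connected graph of tree-width at most three lies in $\G_\beta$.
\end{proposition}

\begin{proof}
As $\G_\beta$ is minor-closed, it suffices to treat $3$-trees. These are built from a triangle by repeatedly joining a new vertex to the vertices $1,2,3$ of an existing triangle. The graphs $K_3$ and $K_4$ lie in $\G_\beta$ by Gindikin's theorem.

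Give the three new edges weights $z=(z_1,z_2,z_3)$, and put $\sigma=z_1+z_2+z_3$. Eliminating the new vertex multiplies the determinant by $\sigma$ and adds the form
\[
 Q_z=\sigma^{-1}\sum_{1\le i<j\le3}z_iz_j(a_i-a_j)^2,
\]
which we view as a $2\times2$ matrix. For $K_4$, this says that $\sigma^{-\beta}\det(S+Q_z)^{-\beta}$ is exponentially convex in $z$ and $S\in\Sym_2$. By Section~\ref{sec.riesz} and Lemma~\ref{lem.cond}, the function
\[
 \phi_W(z)=\sigma^{-\beta}e^{-\tr(WQ_z)}
\]
is exponentially convex for positive definite $W$, and by continuity also for positive semidefinite $W$.

Now let $G\in\G_\beta$ have representing measure $\mu$, and let $G'$ be the enlarged graph. Then
\[
 T_{G'}(x,z)^{-\beta}=\int e^{-x\cdot y}\phi_{W(y)}(z)\,d\mu(y),
\]
where $W(y)$ is the restriction of the functional $y$ to the forms of the triangle. By Lemma~\ref{lem.adm}, $W(y)$ is positive semidefinite on the support of $\mu$. Hence $G'\in\G_\beta$.
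\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction of the prism to four variables}\label{sec.reduction}

In this section we assume that $s=\beta-1$ is positive and that the prism lies in $\G_\beta$.

\subsection{A pentagon with vertices on five lines}

\begin{proposition}\label{prop.lines}
Let $L_1,\ldots,L_5$ be affine lines in $\R^2$ whose normals have angles $\theta_1<\cdots<\theta_5<\theta_1+\pi$. Then, with indices taken modulo $5$, the function
\begin{equation}\label{eq.lines}
 T_{C_5}(x)^{-s}\int_{L_1\times\cdots\times L_5}\exp\Bigl(-\sum_{i=1}^5x_{i,i+1}|p_i-p_{i+1}|^2\Bigr)\,dp
\end{equation}
is exponentially convex on $(0,\infty)^5$.
\end{proposition}

\begin{proof}
After a rotation, the normals are proportional to $n_i=(-c_i,1)$ with $c_1<\cdots<c_5$. Denote the variables on the two pentagons of the prism by $a_i$ and $b_i$. Lemma~\ref{lem.straight}, applied to the first pentagon, shows that the span of
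\[
 e^2,\qquad (b_i-c_ie)^2,\qquad (b_i-b_{i+1})^2\qquad(1\le i\le5)
\]
is admissible.

Substitute $b_i=f+\tau v_i$ with $v_5=0$, and let $\tau\to0$. The forms $(b_i-c_ie)^2$ tend to the forms $(f-c_ie)^2$, which span all quadratic forms in $(e,f)$. We also have $\tau^{-2}(b_i-b_{i+1})^2=(v_i-v_{i+1})^2$. Finally, let $N=\{\nu\in\R^5 : \sum\nu_in_i=0\}$. For $\nu\in N$,
\[
 \frac1\tau\sum_{i}\nu_i\bigl((b_i-c_ie)^2-c_i^2e^2\bigr)\longrightarrow 2\sum_i\nu_i(f-c_ie)v_i .
\]
Let $Z$ be the $4\times4$ matrix of $\sum x_{i,i+1}(v_i-v_{i+1})^2$, so that $\det Z=T_{C_5}(x)$. Let $M$ be the $2\times4$ matrix with columns $\nu_in_i$ for $1\le i\le4$. By the limit principle,
\[
 \det\begin{pmatrix}S&M\\ M^T&Z\end{pmatrix}^{-\beta}=(\det Z)^{-\beta}\det\bigl(S-MZ^{-1}M^T\bigr)^{-\beta}
\]
is exponentially convex in $(x,\nu,S)$ wherever the block matrix is positive definite.

Write the last factor as an integral against the density of $\mathcal R_\beta$ on $\Sym_2$, and apply Lemma~\ref{lem.cond} at the identity matrix. We find that $(\det Z)^{-\beta}\exp\tr(MZ^{-1}M^T)$ is exponentially convex in $(x,\nu)$. By Gaussian integration, this function equals
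\[
 c\,T_{C_5}(x)^{-s}\int\exp\Bigl(-\sum_ix_{i,i+1}|p_i-p_{i+1}|^2-2\sum_i\nu_i\,n_i\cdot p_i\Bigr)\,dp,
\]
where $(p_1,\ldots,p_5)$ runs over $(\R^2)^5$ modulo common translations.

The second sum in the exponent depends only on the class of $(n_i\cdot p_i)_i$ in $\R^5/N^\perp$. Write $L_i=\{p : n_i\cdot p=h_i\}$. A configuration lies over the class of $(h_i)_i$ if and only if it has a translate in $L_1\times\cdots\times L_5$, and this translate is unique. A second application of Lemma~\ref{lem.cond} now gives~\eqref{eq.lines}.
\end{proof}

\subsection{A limiting position of the lines}
For $u=(t,t',z,z')\in\R^4$, define $q(u)\in\R^4$ by
\begin{equation}\label{eq.q}
\begin{aligned}
 q_1&=t^2+z^2, & q_3&=(z-z')^2+4(z+z'),\\
 q_2&=t'^2+z'^2,\qquad & q_4&=2t^2+2t'^2 .
\end{aligned}
\end{equation}
Note that $T_{C_4}(x)=x_1x_2x_3x_4\sum_i x_i^{-1}$. Set
\begin{equation}\label{eq.F}
 F_s(x)=x_4^{-s}\,T_{C_4}(x)^{-s}\int_{\R^4}e^{-x\cdot q(u)}\,du .
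\end{equation}

\begin{proposition}\label{prop.F}
If the prism lies in $\G_{1+s}$, then $F_s$ is exponentially convex on $(0,\infty)^4$.
\end{proposition}

\begin{proof}
Let $R>1$ and $\alpha=\arctan(1/R)$. Consider the five lines parametrized by
\begin{gather*}
 p_1=(-t\sin\alpha,\ R+t\cos\alpha),\qquad p_2=(-z,\ R+z/R),\\
 p_3=(-z',\ -R-z'/R),\qquad p_4=(-t'\sin\alpha,\ -R-t'\cos\alpha),\\
 p_5=(-R^2,\ r).
\end{gather*}
Their normals have angles $\alpha<\frac\pi2-\alpha<\frac\pi2+\alpha<\pi-\alpha<\pi$, so Proposition~\ref{prop.lines} applies. Up to quadratic polynomials whose coefficients tend to $0$ as $R\to\infty$, we have
\begin{gather*}
 |p_1-p_2|^2=q_1,\qquad |p_3-p_4|^2=q_2,\qquad |p_2-p_3|^2=4R^2+q_3,\\
 |p_5-p_1|^2=R^4+R^2+(t-r)^2-2Rr,\\
 |p_4-p_5|^2=R^4+R^2+(t'+r)^2+2Rr .
\end{gather*}
Give these five edges, in this order, the weights
\[
 x_1,\qquad x_2,\qquad x_3,\qquad 2x_4-\frac{\nu}{4R},\qquad 2x_4+\frac{\nu}{4R}.
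\]
The constant terms contribute the exponential of a linear function of $x$, which we discard. The spanning-tree polynomial of the pentagon tends to $4x_4T_{C_4}(x)$. The Gaussian integrals converge, because the limiting exponent has a definite quadratic part. Hence
\[
 x_4^{-s}T_{C_4}(x)^{-s}\int_{\R^5} e^{-x_1q_1-x_2q_2-x_3q_3-2x_4((t-r)^2+(t'+r)^2)-\nu r}\,du\,dr
\]
is exponentially convex in $(x,\nu)$. It remains to apply Lemma~\ref{lem.cond} at $r=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A negative singularity}\label{sec.singularity}

This section is devoted to the following statement.

\begin{theorem}\label{thm.F}
For $0<s<1/18$, the function $F_s$ is not exponentially convex on $(0,\infty)^4$.
\end{theorem}

\subsection{The inverse Laplace transform}
As in~\cite{KMS,SS}, we obtain the inverse Laplace transform by pushing forward a Riesz distribution. For $W\in\Sym_3$, put
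\[
 \eta(W)=\Bigl(W_{11},\,W_{22},\,W_{33},\,\sum_{i,j}W_{ij}\Bigr),
\]
and define $Z(x)\in\Sym_3$ by $x\cdot\eta(W)=\tr(Z(x)W)$. Then $\det Z(x)=T_{C_4}(x)$. On the space of triples $(W,g,u)\in\Sym_3\times\R\times\R^4$, consider the distribution and the map
\[
 U=\mathcal R_s(W)\otimes\frac{g_+^{s-1}}{\Gamma(s)}\otimes 1,\qquad Y(W,g,u)=\eta(W)+g\,\mathbf e_4+q(u),
\]
where $\mathbf e_4=(0,0,0,1)$. The map $Y$ is proper on the support of $U$: its first two coordinates bound $u$, and then $Y$ bounds $W$ and $g$. The pushforward $\mu=Y_*U$ has Laplace transform $F_s$. By uniqueness, Theorem~\ref{thm.F} amounts to saying that $\mu$ is not a positive measure.

We study $\mu$ near the point
\[
 y_0=(125,125,56,256)=\eta_0+q(u_0),
\]
where $u_0=(0,0,5,5)$ and $\eta_0=(10^2,10^2,4^2,16^2)$. Let $K=\eta_*\mathcal R_s$. For $\eta\in(0,\infty)^4$, write $\rho_i=\sqrt{\eta_i}$ and
\[
 \Theta=\rho_3+\rho_4-\rho_1-\rho_2 .
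\]
Note that $\Theta$ vanishes at $\eta_0$.

\begin{lemma}\label{lem.K}
Near $\eta_0$, the distribution $K$ differs by a smooth function from an oscillatory integral $\int_\R e^{ik\Theta}a(\eta,k)\,dk$. Here $a$ is smooth, and
\[
 a(\eta,k)=a_0(\eta)\,|k|^{1-2s}+O(|k|^{-2s})\qquad\text{as } |k|\to\infty,
\]
with $a_0>0$. This expansion may be differentiated in $\eta$.
\end{lemma}

\begin{proof}
We use Kluyver's formula for random flights~\cite[\S13.48]{Wat}, in dimension $2s$. The Laplace transform of $(\rho_i/k)^{s-1}J_{s-1}(2k\rho_i)$ with respect to $\eta_i$ is $x_i^{-s}e^{-k^2/x_i}$. So for $\varepsilon>0$, the function
\[
 \frac2{\Gamma(s)}\int_0^\infty k^{2s-1}e^{-\varepsilon k^2}\prod_{i=1}^4(\rho_i/k)^{s-1}J_{s-1}(2k\rho_i)\,dk
\]
has Laplace transform $(x_1x_2x_3x_4)^{-s}(\varepsilon+\sum_ix_i^{-1})^{-s}$. It therefore tends to $K$ in the sense of distributions as $\varepsilon\to0$.

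Bounded values of $k$ contribute a smooth function of $\eta$. For large $k$, we use Hankel's expansion~\cite[\S7.21]{Wat}, namely
\[
 J_{s-1}(r)=\sum_\pm e^{\pm i(r-\vartheta)}j_\pm(r),\qquad j_\pm(r)=(2\pi r)^{-1/2}\bigl(1+O(r^{-1})\bigr),
\]
where $\vartheta$ is a constant and the estimate may be differentiated. This gives sixteen terms, with phases $2k\sum\pm\rho_i$ and amplitudes of order
\[
 k^{2s-1}\cdot k^{4(1-s)}\cdot k^{-2}=k^{1-2s}.
\]
Among the sums $\pm10\pm10\pm4\pm16$, only the two that correspond to $\pm\Theta$ vanish. The other fourteen terms are smooth near $\eta_0$, by integration by parts in $k$. The remaining two terms have two signs of each kind, so the factors $e^{\pm i\vartheta}$ cancel. Rescaling $k$ gives the claim.
\end{proof}

\subsection{The cubic critical point}
From now on we regard $\Theta$ as a function of $(y,g,u)$, through $\eta=y-g\,\mathbf e_4-q(u)$. Let $\Pi$ be the plane
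\[
 \Pi=\{\omega\in\R^4 : \omega_1=\omega_2,\ \ 25\omega_1+2\omega_3+32\omega_4=0\}.
\]

\begin{lemma}\label{lem.normal}
Near $(y_0,0,u_0)$ there are smooth coordinates $(y,\tilde g,r,v)$, with $r\in\R$ and $v\in\R^3$ vanishing at this point and with $\tilde g/g$ smooth and positive, such that
\[
 \Theta=A(y)+B(y)\,r-r^3-|v|^2-\tilde g .
\]
The functions $A$ and $B$ vanish at $y_0$, and their gradients at $y_0$ form a basis of $\Pi$.
\end{lemma}

\begin{proof}
Put $z=5+\xi+\zeta$ and $z'=5+\xi-\zeta$. At $y=y_0$ and $g=0$ we have
\begin{align*}
 \rho_1^2&=100-10(\xi+\zeta)-(\xi+\zeta)^2-t^2, & \rho_3^2&=16-8\xi-4\zeta^2,\\
 \rho_2^2&=100-10(\xi-\zeta)-(\xi-\zeta)^2-t'^2, & \rho_4^2&=256-2t^2-2t'^2 .
\end{align*}
Expanding the square roots, we see that $\Theta$ has no constant or linear term. Its quadratic part is
\[
 -\tfrac1{80}(t^2+t'^2)-\tfrac38\,\zeta^2,
\]
and the coefficient of $\xi^3$ is $\frac1{160}-\frac1{32}=-\frac1{40}$. The Morse lemma with parameters, followed by the cubic normal form of Chester, Friedman and Ursell~\cite{CFU} in its smooth version~\cite[Theorem 7.5.13]{Ho}, gives the stated form at $g=0$. Since $\partial\Theta/\partial g<0$, we may take $\tilde g=\Theta|_{g=0}-\Theta$.

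The direction $\xi$ spans the kernel of the Hessian. Differentiating the normal form shows that, at the base point, $\nabla A=\nabla_y\Theta$ and $\nabla B$ is a nonzero multiple of $\nabla_y\partial_\xi\Theta$. From $\partial_\xi\Theta=z/\rho_1+z'/\rho_2-4/\rho_3$ we compute
\[
 \nabla_y\Theta=\tfrac1{160}(-8,-8,20,5),\qquad \nabla_y\partial_\xi\Theta=\tfrac1{800}(-2,-2,25,0).
\]
These two vectors form a basis of $\Pi$.
\end{proof}

\subsection{The rest of the fiber}
We must check that the other points of $Y^{-1}(y_0)$ cannot mask this singularity. Borrowing a term from rigidity theory, we call $\omega\in\R^4$ a \emph{stress} at $(W,g,u)$ if
\[
 WZ(\omega)=0,\qquad \omega_4\,g=0,\qquad \nabla_u(\omega\cdot q)=0 .
\]

\begin{lemma}\label{lem.stress}
If a point of $Y^{-1}(y_0)$ has a nonzero stress $\omega\in\Pi$, then $g=0$ and $u=u_0$ at this point.
\end{lemma}

\begin{proof}
The first two conditions give $\omega\cdot y_0=\omega\cdot q(u)$. At a critical point, a quadratic polynomial without constant term equals half of its linear part. Thus $\omega\cdot y_0=2\omega_3(z+z')$. Differentiating $\omega\cdot q$ in the direction $\partial_z+\partial_{z'}$ and using $\omega_1=\omega_2$ gives $\omega_1(z+z')=-4\omega_3$. Therefore
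\[
 \omega_1\,(\omega\cdot y_0)=-8\omega_3^2 .
\]
On $\Pi$ we have $\omega\cdot y_0=50\omega_1+40\omega_3$, so this equation reads $2(5\omega_1+2\omega_3)^2=0$. It follows that $\omega$ is a multiple of $(-8,-8,20,5)$, and in particular $g=0$. Moreover, $u$ is a critical point of
\[
 2t^2+2t'^2-8(z^2+z'^2)+20(z-z')^2+80(z+z'),
\]
whose only critical point is $u_0$.
\end{proof}

Choose a smooth cutoff $\psi(g,u)$ that equals $1$ near $(0,u_0)$ and whose support is small enough for Lemmas~\ref{lem.K} and~\ref{lem.normal} to apply when $y$ is near $y_0$. Write
\[
 \mu=\mu_0+\mu_1,\qquad \mu_0=Y_*(\psi U),\qquad \mu_1=Y_*\bigl((1-\psi)U\bigr).
\]

\begin{lemma}\label{lem.smooth}
If $\chi\in C_c^\infty(\R^4)$ is supported sufficiently close to $y_0$, then the pushforward of $\chi\mu_1$ under $(A,B)$ is a smooth function on $\R^2$.
\end{lemma}

\begin{proof}
The distribution $U$ is an eigenvector of the coordinate vector fields in $u$, of $g\,\partial_g$, and of the vector fields $W\mapsto XW+WX^T$ for all $3\times3$ matrices $X$. The symbols of all these vector fields vanish on the wave front set of $U$, by~\cite[Theorem 8.3.1]{Ho}. They vanish at the covector $d(\omega\cdot Y)$ exactly when $\omega$ is a stress.

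Now take $\omega=\sigma_1\nabla A+\sigma_2\nabla B$, where $\sigma\in\R^2$ is a unit vector. By Lemmas~\ref{lem.normal} and~\ref{lem.stress}, $\omega$ is not a stress at any point of the support of $(1-\psi)U$ over $y_0$. By properness and compactness, the same holds over a neighborhood of $y_0$. So, for $\chi$ supported in that neighborhood, the differential of $(\sigma_1A+\sigma_2B)\circ Y$ is nonzero and avoids the wave front set on the support of $(\chi\circ Y)(1-\psi)U$. The pushforward therefore has empty wave front set; see~\cite[Section 8.2]{Ho}.
\end{proof}

\subsection{The sign of the singularity}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.F}}]
Suppose that $\mu$ is a positive measure. Put
\[
 \kappa=\tfrac16-3s,
\]
so that $0<\kappa<1/6$. Fix $\chi\ge0$ as in Lemma~\ref{lem.smooth}, with $\chi(y_0)>0$. For a nonnegative $\varphi\in C_c^\infty(\R^2)$ and $\lambda\ge1$, set
\[
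 I(\lambda)=\bigl\langle\mu,\ \chi\cdot\varphi(\lambda A,\lambda^{2/3}B)\bigr\rangle\ \ge\ 0 .
\]
We determine the leading term of $I(\lambda)$ as $\lambda\to\infty$.

By Lemma~\ref{lem.smooth}, the contribution of $\mu_1$ is $O(\lambda^{-5/3})$. The smooth part of $K$ contributes a smooth function to $\mu_0$, and hence also $O(\lambda^{-5/3})$ to $I(\lambda)$. In the remaining part of $\mu_0$ we use the coordinates of Lemma~\ref{lem.normal}. We complete $(A,B)$ to coordinates for $y$ and integrate out the two extra coordinates.

Next we integrate in $v$ and $\tilde g$, using stationary phase and its version at an endpoint. Up to positive constants and relative errors $O(|k|^{-1})$, these integrals produce the factors
\[
 |k|^{-3/2}e^{-\frac{3\pi i}4\sgn k}\qquad\text{and}\qquad |k|^{-s}e^{-\frac{\pi is}2\sgn k}.
\]
Put $\delta=\frac\pi2\bigl(\frac32+s\bigr)$. Up to $O(\lambda^{-5/3})$, we obtain
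\begin{equation}\label{eq.I}
 I(\lambda)=\int_\R dk\iiint\varphi(\lambda A,\lambda^{2/3}B)\,b(A,B,r,k)\,e^{ik(A+Br-r^3)}\,dr\,dA\,dB .
\end{equation}
Here $b$ is smooth and compactly supported in $(A,B,r)$, and
\[
 b=b_0(A,B,r)\,|k|^{-1/2-3s}e^{-i\delta\sgn k}+O(|k|^{-3/2-3s}),\qquad b_0(0,0,0)>0 .
\]
This expansion may be differentiated in $(A,B,r)$.

By van der Corput's lemma~\cite[Chapter VIII]{St}, the integral in $r$ gains a factor $|k|^{-1/3}$, uniformly in $B$. Two integrations by parts in $A$ gain a factor $(\lambda/|k|)^2$. So the triple integral in~\eqref{eq.I} is bounded in absolute value by
\[
 c\,\lambda^{-5/3}|k|^{\kappa-1}\bigl(1+|k|/\lambda\bigr)^{-2}.
\]
Now replace $(k,A,B,r)$ by $(\lambda k,\lambda^{-1}A,\lambda^{-2/3}B,\lambda^{-1/3}r)$. Since $\kappa>0$, this bound allows dominated convergence in $k$. For fixed $k\ne0$, the amplitude multiplied by $\lambda^{1/2+3s}$ converges locally uniformly in $r$ to a constant, and has uniformly bounded variation. Hence the integral in $r$ tends to a multiple of the Airy integral
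\[
 \int_{-\infty}^\infty e^{ik(Br-r^3)}\,dr=|k|^{-1/3}\mathcal A\bigl(|k|^{2/3}B\bigr).
\]
The function $\mathcal A$ is real, bounded and continuous, and $\mathcal A(0)>0$. We conclude that $\lambda^{5/3-\kappa}I(\lambda)$ tends to a positive multiple of
\begin{equation}\label{eq.limit}
 \int_\R|k|^{\kappa-1}e^{-i\delta\sgn k}\iint\varphi(A,B)\,\mathcal A\bigl(|k|^{2/3}B\bigr)\,e^{ikA}\,dA\,dB\,dk .
\end{equation}
In particular,~\eqref{eq.limit} is nonnegative.

Take $\varphi(A,B)=\varphi_1(A)\varphi_2(B)$, where $\varphi_1\ge0$ is nonzero and supported in $A<0$. Let $\varphi_2$ run through an approximate identity at $B=0$. For $A<0$ we have
\[
 \int_0^\infty k^{\kappa-1}e^{ikA}\,dk=\Gamma(\kappa)\,|A|^{-\kappa}e^{-\pi i\kappa/2}.
\]
So~\eqref{eq.limit} tends to
\[
 2\,\mathcal A(0)\,\Gamma(\kappa)\cos\Bigl(\delta+\frac{\pi\kappa}2\Bigr)\int\varphi_1(A)\,|A|^{-\kappa}\,dA .
\]
But $\delta+\pi\kappa/2=\pi\bigl(\frac56-s\bigr)$, whose cosine is negative. This is a contradiction.
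\end{proof}

\begin{remark}
At a nondegenerate critical point, the same computation would give $\kappa=-3s$, so the singular part would stay bounded. The cubic direction adds $\frac12-\frac13=\frac16$ to this exponent. This is the source of the bound $s<1/18$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification}\label{sec.conclusion}

We can now assemble the results of the previous sections.

\begin{proof}[Proof of Theorem~{\rm\ref{thm.minors}(b)}]
Combine Proposition~\ref{prop.F} with Theorem~\ref{thm.F}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.main}}]
Graphs of tree-width at most three lie in $\G_\beta$ by Proposition~\ref{prop.tw}. Conversely, let $G\in\G_\beta$. Since $\G_\beta$ is minor-closed, Gindikin's theorem and Theorem~\ref{thm.minors} show that $G$ has no minor isomorphic to $K_5$, $K_{2,2,2}$ or $C_5\times K_2$.

By Wagner's theorem~\cite{Wag} (see also~\cite{Se}), the only $3$-connected simple graph with a $V_8$ minor and no $K_5$ minor is $V_8$ itself. So under either hypothesis, $G$ has no $V_8$ minor. By~\cite{APC,ST}, its tree-width is at most three.
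\end{proof}

Both obstructions propagate to the higher intervals. Write $K_m*G$ for the graph obtained from $G$ by adding $m$ vertices, each adjacent to all other vertices.

\begin{corollary}
For every $m\ge0$, the graph $K_m*K_{2,2,2}$ is not in $\G_{\beta+m/2}$ for $1<\beta<3/2$, and the graph $K_m*(C_5\times K_2)$ is not in $\G_{\beta+m/2}$ for $1<\beta<19/18$.
\end{corollary}

\begin{proof}
It suffices to show that $K_1*G\in\G_\gamma$ implies $G\in\G_{\gamma-1/2}$, for $\gamma>1/2$. Give the new vertex the value $0$. On the vertices $1,\ldots,n$ of $G$, write $a_i=e+\tau v_i$ with $v_n=0$. Then $a_n^2=e^2$, and $\tau^{-1}(a_i^2-a_n^2)\to2ev_i$ as $\tau\to0$.

Let $Z$ be the matrix of $\sum x_{ij}(v_i-v_j)^2$, summed over the edges of $G$. By the limit principle, $(\det Z)^{-\gamma}(S-\nu^TZ^{-1}\nu)^{-\gamma}$ is exponentially convex in $(x,\nu,S)$. Lemma~\ref{lem.cond}, applied to the variable $S\in\R$, shows that
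\[
 (\det Z)^{-\gamma}e^{\nu^TZ^{-1}\nu}=c\,T_G(x)^{1/2-\gamma}\int_{\R^{n-1}} e^{-v^TZv-2\nu\cdot v}\,dv
\]
is exponentially convex. Apply Lemma~\ref{lem.cond} once more at $v=0$, and then Lemma~\ref{lem.adm}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}\label{sec.open}

Two graphs remain to be understood on the interval $1<\beta<3/2$.

\subsection{The Wagner graph}
Does $V_8$ lie in $\G_\beta$ for some, or for all, $\beta$ in this interval? A negative answer for some $\beta<19/18$ would remove the extra hypothesis from Theorem~\ref{thm.main} for that $\beta$. The reduction in Section~\ref{sec.reduction} uses two disjoint pentagons, so it does not apply to $V_8$.

\subsection{The exact range for the prism}
We have no reason to believe that $19/18$ is optimal, and more degenerate critical points in~\eqref{eq.lines} may give a larger bound. On the other hand, the $3$-realizability of the prism suggests that it could lie in $\G_\beta$ for $\beta$ close to $3/2$. If so, $\G_\beta$ would not be constant between consecutive half-integers.

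\end{document}
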